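\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{paralist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}_d}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathscr{B}}

\title{A Short Proof of Cutoff for the Contact Process\\ on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the cutoff theorem of Lalley and Su for the
supercritical contact process on a random $d$-regular graph with $n$
vertices. Let $c$ and $p$ be the growth rate and the survival
probability of the process on the $d$-regular tree. The theorem says
that an infection started at one vertex is unlikely to reach a second
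given vertex before time $(1-\varepsilon)c^{-1}\log n$, but occupies it
at time $(1+\varepsilon)c^{-1}\log n$ with probability close to $p^2$.
The proof has two steps. Because small sets span few edges, a surviving
infection grows at nearly the rate $c$ until it has positive density.
Because the graph is an expander, any positive density then rises to
nearly $p$ in bounded time.
\end{abstract}

\section{Introduction}

In the contact process on a graph of bounded degree, an infected vertex
becomes healthy at rate $1$ and passes the infection to each neighbor at
rate $\lambda>0$. We use the \emph{graphical representation} of Harris
\cite{harris78}; see also \cite{liggett}. Independent Poisson processes
place recovery marks on each vertex at rate $1$ and arrows on each
directed edge at rate $\lambda$. An \emph{infection path} moves forward
in time, may follow arrows, and avoids recovery marks. The process
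$\xi^A_t$ with initial state $A$ is the set of vertices reached at time
$t$ by infection paths that start in $A$ at time $0$. We write $\xi^u_t$
when $A=\{u\}$.

Let $\zeta_t$ be the contact process on the infinite $d$-regular tree
$\TT$, $d\geq3$, started from the root $O$. There is a critical value
$\lambda_1(\TT)$ above which $\zeta_t$ survives forever with probability
$p_\lambda>0$ (see \cite{Pemantle,liggett}). For $\lambda>\lambda_1(\TT)$
the \emph{growth rate}
\begin{equation}\label{eq:rate}
c_\lambda=\lim_{t\to\infty}t^{-1}\log\EE|\zeta_t|
\end{equation}
exists and is positive and finite \cite{MS,MSZ}.

On a finite graph the infection always dies out, but on a random
$d$-regular graph it still reflects the behavior on the tree. When
$\lambda>\lambda_1(\TT)$, the process started from full occupancy lasts
for a time exponential in the number of vertices, as was shown by Mourrat
and Valesin \cite{MV} and by Su \cite{Su}. Fernley \cite{Fernley} has
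shown that the second critical value of the tree also marks a transition
on these graphs. Our subject is the theorem of Lalley and Su \cite{LS}
that an infection started at one vertex exhibits \emph{cutoff}.

Let $nd$ be even, and let $G$ be uniformly distributed over the simple
$d$-regular graphs with vertex set $V=[n]$. The symbols $\PP_G$ and
$\EE_G$ indicate conditioning on $G$, while $\PP$ and $\EE$ average over
$G$ as well. A statement holds for \emph{asymptotically almost every}
(a.a.e.) $G$ if its probability tends to $1$ as $n\to\infty$. Fix
$d\geq 3$, $\lambda>\lambda_1(\TT)$ and $\varepsilon>0$, and put
\[
p=p_\lambda,\qquad c=c_\lambda,\qquad
t_\pm=(1\pm\varepsilon)c^{-1}\log n .
\]
We give new proofs of the following two theorems, which contain the main
results of \cite{LS}.

\begin{Theorem}\label{THM1}
Let $u,v\in V$ be distinct. There are constants $g_n\to0$ such that for
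a.a.e.\ $G$,
\begin{equation}\label{eq:early}
\PP_G\{v\in\xi^u_s\ \text{for some}\ s\leq t_-\}\leq g_n
\end{equation}
and
\begin{equation}\label{eq:late}
(1-g_n)p^2\leq\PP_G\{v\in\xi^u_{t_+}\}\leq(1+g_n)p^2 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{THM2}
Let $\gamma>0$ and $u\in V$. There are constants $f_n\to0$ such that for
a.a.e.\ $G$,
\begin{equation}\label{eq:full}
\PP_G\{(1-\gamma)np\leq|\xi^V_{t_+}|\leq(1+\gamma)np\}\geq1-f_n
\end{equation}
and
\begin{equation}\label{eq:single}
\PP_G\{(1-\gamma)np\leq|\xi^u_{t_+}|\leq(1+\gamma)np\}\geq p-f_n,
\qquad
\PP_G\{\xi^u_{t_+}=\emptyset\}\geq1-p-f_n .
\end{equation}
\end{Theorem}

The hard part is the lower bound in \eqref{eq:late}. Lalley and Su grow
infections from both $u$ and $v$ to size roughly $\sqrt n$, revealing the
graph as they go, and make them meet by a second moment computation over
pairs of ``pioneer points''. This requires estimates for the size, the
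history and the pioneer points of the process on the tree, which rest on
the Kesten--Stigum theorem and on exponential moment bounds for branching
processes. We need none of these. We fix a typical graph, follow one
infection up to positive density, and run the other for only a bounded
time. Apart from \eqref{eq:rate}, which defines the constant in the
theorems, we quote only the self-duality of the contact process and two
classical facts about random regular graphs, stated in
section~\ref{ssec:config}.

Several ingredients come from earlier work. The closest is \cite{Su},
where small-set expansion is used to attach disjoint trees to an infected
set, and the process is restarted in these trees to show that a positive
density persists. A similar restart appears in \cite{MV}. To reach
positive density from one vertex, however, \cite{Su} appeals to the
results of \cite{LS}. Our first observation is that the restart works at
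all sizes from a constant upward and loses almost nothing in the
exponential rate, so that it can replace the analysis of \cite{LS}. We
find the trees by a short count of the edges outside a spanning forest.
Our second step, Proposition~\ref{prop:fill}, is modeled on the duality
argument of Harris \cite{harris76} for translation invariant initial laws
on the lattice, with a random covering map in place of translation
invariance. It ends by joining two sets along disjoint short paths, as
\cite{Su} does for two sets of linear size. The comparison with the cover
tree is from \cite{MV,LS}, and the deduction of Theorem~\ref{THM2} from
two moments follows the plan of \cite{LS}.

Section~\ref{sec:tree} collects what we need about the tree. We prove
\eqref{eq:early} in section~\ref{sec:graph}, \eqref{eq:late} in
section~\ref{sec:main}, and Theorem~\ref{THM2} in
section~\ref{sec:density}.

\section{Preliminaries: The Process on the Infinite Tree}\label{sec:tree}

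Write $\RR_t=\bigcup_{s\leq t}\zeta_s$ for the set of vertices infected by
time $t$, and let $q(t)=\PP\{\zeta_t\neq\emptyset\}$. Thus $q(t)$
decreases to $p$.

\begin{Proposition}\label{prop:tree}
As $t\to\infty$,
\begin{compactenum}
\item[(a)] $\EE|\RR_t|=O(e^{at})$ for every $a>c$;
\item[(b)] $\PP\{|\zeta_t|\geq M\}\to p$ for every $M\geq1$.
\end{compactenum}
\end{Proposition}

\begin{proof}
(a) At time $s$ the set $\RR_s$ gains vertices at rate at most
$d\lambda|\zeta_s|$. Hence
$\EE|\RR_t|\leq1+d\lambda\int_0^t\EE|\zeta_s|\,ds$, and \eqref{eq:rate}
applies.

(b) The process dies out if each currently infected vertex meets a
recovery mark before its next outgoing arrow. By the Markov property,
$(1+d\lambda)^{-M}\,\PP\{0<|\zeta_t|<M\}\leq q(t)-p\to0$.
\end{proof}

A \emph{branch} is the subtree spanned by $O$ and one of the $d$
components of $\TT\setminus\{O\}$. Fix a branch $\BB$, and let $\BB_R$ be
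its part within distance $R$ of the root $O$. Let $\eta_t$ and $\eta^R_t$
be the processes started from $O$ that use only the infection paths
inside $\BB$ and $\BB_R$, respectively. These \emph{severed} processes
grow almost as fast as $\zeta_t$. The inequality used to show this is a
variant of one in \cite{MSZ}.

\begin{Proposition}\label{prop:severed}
For every $0<a<c$ there exist $T>0$ and $R\geq1$ such that
$\EE|\eta^R_T|\geq12e^{aT}$.
\end{Proposition}

\begin{proof}
Consider an infection path on $[0,t]$ that starts at $O$. After its last
arrival at $O$ it stays in one of the $d$ branches. This arrival occurs
either at time $0$ or along an arrow into $O$. Such arrows occur at rate
$d\lambda$, and the marks and arrows after each of them are independent
of the past. Therefore
\[
\EE|\zeta_t|\leq d\Big(\EE|\eta_t|+d\lambda\int_0^t\EE|\eta_{t-s}|\,ds\Big).
\]
If $\EE|\eta_t|\leq12e^{at}$ held for all $t$, this would give
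$\EE|\zeta_t|=O(e^{at})$, contrary to \eqref{eq:rate}. So
$\EE|\eta_T|>12e^{aT}$ for some $T$, which is positive since
$|\eta_0|=1$. As $R\to\infty$ the set $\eta^R_T$ increases to $\eta_T$,
and monotone convergence completes the proof.
\end{proof}

\section{The Process on a Random Regular Graph}\label{sec:graph}

Reversing time in the graphical representation on $G$ gives the standard
\emph{duality} relations \cite{harris78,liggett}: the set $\xi^V_t$ has
the same law as $\{v:\xi^v_t\neq\emptyset\}$, and
\begin{equation}\label{eq:dual}
\PP_G\{v\in\xi^A_{s+t}\}=\PP_G\{\xi^A_s\cap\hat\xi^v_t\neq\emptyset\},
\end{equation}
where $\hat\xi$ is an independent contact process on $G$. To pass from
averages over $G$ to typical graphs we use Markov's inequality in the
following form:
\begin{equation}\label{eq:markov}
\text{if $Z_n=Z_n(G)\geq0$ and $\EE Z_n\to0$, then
$Z_n\leq(\EE Z_n)^{1/2}$ for a.a.e.\ $G$.}
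\end{equation}
We also use that the law of $G$ is invariant under permutations of $V$,
and that a ball of radius $r$ in $G$ has at most $d^{r+1}$ vertices.

\subsection{Three properties of random regular graphs}\label{ssec:config}

The two classical facts that we quote are these.
\begin{compactenum}
\item[(I)] In the \emph{configuration model}, each vertex of $V$ receives
$d$ half-edges and the $dn$ half-edges are paired uniformly at random.
The resulting multigraph is simple with probability bounded away from
$0$ as $n\to\infty$, and given that it is simple it has the law of $G$
\cite{Bollobas80,Wormald}.
\item[(II)] There is $h=h(d)>0$ such that in a.a.e.\ $G$, every set $S$
with $|S|\leq n/2$ has at least $h|S|$ neighbors outside $S$
\cite{Bollobas88,KW}.
\end{compactenum}
They have the following well-known consequences (for (a), compare
\cite[Theorem 4.16]{HLW}).

\begin{Proposition}\label{prop:graph}
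The random graph $G$ has the following properties.
\begin{compactenum}
\item[(a)] For every $\alpha>0$ there is $\beta>0$ such that in a.a.e.\
$G$, every set $S$ with $|S|\leq\beta n$ spans at most $(1+\alpha)|S|$
edges.
\item[(b)] For every $\theta>0$ there is an integer $L\geq1$ such that in
a.a.e.\ $G$, any two sets of size at least $\theta n$ are joined by a
path of length at most $L$.
\item[(c)] For fixed $r$, the probability that the ball of radius $r$
about a given vertex contains a cycle tends to $0$.
\end{compactenum}
\end{Proposition}

\begin{proof}
By (I) we may prove (a) and (c) in the configuration model.

(a) Let $|S|=k$ and $\ell=\lceil(1+\alpha)k\rceil$. If $S$ spans at least
$\ell$ edges, then some $\ell$ of its half-edges belong to $\ell$
different pairs inside $S$. There are at most $2^{dk}$ choices for these
half-edges. Reveal their partners in turn. As long as the earlier
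partners were in $S$, the next is in $S$ with probability at most $k/n$.
So (a) fails with probability at most
\[
\sum_{1\leq k\leq\beta n}\binom nk2^{dk}(k/n)^{(1+\alpha)k}
\leq\sum_{1\leq k\leq\beta n}\big(e2^d(k/n)^\alpha\big)^k .
\]
Choose $\beta$ with $e2^d\beta^\alpha\leq1/2$. The $k$th term is then at
most $2^{-k}$ and tends to $0$, so the sum tends to $0$.

(b) Choose $j\geq1$ with $(1+h)^j\theta>1/2$. By (II), the
$j$-neighborhood of each set has more than $n/2$ vertices, so the two
neighborhoods meet. Take $L=2j$.

(c) Revealing the ball takes a bounded number of pairings, and each leads
to a vertex already seen with probability $O(1/n)$.
\end{proof}

\subsection{The cover tree construction}\label{ssec:cover}

Given $G$ and $u\in V$, define a random map $\phi:\TT\to V$ by working
outward from $\phi(O)=u$. Match the neighbors of $O$ with those of $u$.
For $x\neq O$, match the $d-1$ children of $x$ with the neighbors of
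$\phi(x)$ other than the image of the parent of $x$. Choose all these
bijections uniformly and independently. Then $\phi$ is a \emph{covering
map}: it takes the neighbors of each $x$ bijectively to those of
$\phi(x)$. Let the process $\zeta$ on $\TT$ be independent of $(G,\phi)$,
and let $J_t$ be the event that $\phi$ is injective on $\RR_t$.

\begin{Proposition}\label{prop:cover}
Given $G$ and $\phi$, the contact process $\xi^u$ can be constructed so
that $\xi^u_t\subset\phi(\zeta_t)$ for all $t$, with equality on $J_t$.
For each fixed $t$, $\PP(J_t)\to1$ as $n\to\infty$.
\end{Proposition}

\begin{proof}
Define $W_t\subset\zeta_t$ with $W_0=\{O\}$, using the same marks and
arrows as $\zeta_t$, but ignoring an arrow into $y$ whenever $\phi(y)$ is
already in $\phi(W_t)$. Each vertex of $\phi(W_t)$ then has exactly one
preimage in $W_t$. Since $\phi$ is a covering map, each such vertex
recovers at rate $1$ and infects each healthy neighbor at rate $\lambda$.
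So $\xi^u_t=\phi(W_t)$ is a contact process on $G$. On $J_t$ no new
infection is suppressed up to time $t$, and hence $W_t=\zeta_t$.

The set $\RR_t$ is connected and contains $O$. Thus $J_t$ occurs if
$|\RR_t|\leq r$ and the ball of radius $r$ about $u$ has no cycle. Since
$\RR_t$ is almost surely finite, Proposition~\ref{prop:graph}(c) gives
$\PP(J_t)\to1$.
\end{proof}

In particular, for every $G$, $u$ and $t$,
\begin{equation}\label{eq:survival}
\PP_G\{\xi^u_t\neq\emptyset\}\leq q(t).
\end{equation}

\subsection{Proof of Assertion (\ref{eq:early}) of Theorem \ref{THM1}}

We may assume $\varepsilon<1$, since otherwise $t_-\leq0$. By
Proposition~\ref{prop:cover}, at most $|\RR_{t_-}|$ vertices of $G$ are
infected by time $t_-$. By symmetry, and by
Proposition~\ref{prop:tree}(a) with $a=(1+\varepsilon)c$,
\[
\PP\{v\in\xi^u_s\ \text{for some}\ s\leq t_-\}
\leq\frac{\EE|\RR_{t_-}|}{n-1}=O(n^{-\varepsilon^2}).
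\]
Now apply \eqref{eq:markov}. \qed

\section{A Two-Stage Growth Argument}\label{sec:main}

\subsection{Strategy}

The two factors of $p$ in \eqref{eq:late} come from two stages. In the
first, which takes all but a bounded amount of the time, the infection
survives with probability about $p$ and reaches a small positive density.
In the second, the density rises to about $p$.

\begin{Proposition}\label{prop:grow}
There is $\delta>0$ such that for every fixed $s\geq0$,
\[
\liminf_{n\to\infty}\PP\{|\xi^u_{t_+-s}|\geq\delta n\}\geq p .
\]
\end{Proposition}

\begin{Proposition}\label{prop:fill}
For all $\delta,\theta>0$ there is $s<\infty$ such that for a.a.e.\ $G$,
\[
\EE_G|\xi^A_s|\geq(p-\theta)n
\qquad\text{for every $A\subset V$ with $|A|\geq\delta n$.}
\]
\end{Proposition}

These are proved in the next two subsections. We first check that they
suffice.

\begin{proof}[Proof of Assertion \eqref{eq:late} of Theorem \ref{THM1}]
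Take $\delta$ from Proposition~\ref{prop:grow}, let $0<\theta<p$, and
take $s$ from Proposition~\ref{prop:fill}. The Markov property at time
$t_+-s$ gives $\EE|\xi^u_{t_+}|\geq(p-o(1))(p-\theta)n$. As $\theta$ is
arbitrary,
\begin{equation}\label{eq:mean}
\EE|\xi^u_{t_+}|\geq(p^2-o(1))n .
\end{equation}
By symmetry,
$\PP\{v\in\xi^u_{t_+}\}\geq(\EE|\xi^u_{t_+}|-1)/(n-1)\geq p^2-o(1)$. On
the other hand, \eqref{eq:dual} and \eqref{eq:survival} show that for
every $G$,
\[
Z_n:=q(t_+/2)^2-\PP_G\{v\in\xi^u_{t_+}\}\geq0 .
\]
Since $q(t_+/2)\to p$, we have $\EE Z_n\to0$, and \eqref{eq:late} follows
from \eqref{eq:markov}.
\end{proof}

\subsection{First Stage: Reaching Positive Density}

Every small set, whatever its shape, has room to grow.

\begin{Lemma}\label{lem:branches}
For every $R\geq1$ there is $\delta>0$ such that in a.a.e.\ $G$, every
set $A$ with $|A|\leq2\delta n$ contains the roots of at least $|A|/6$
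vertex-disjoint copies of $\BB_R$ in $G$.
\end{Lemma}

\begin{proof}
Apply Proposition~\ref{prop:graph}(a) with $\alpha=d^{-R-1}/4$, and put
$\delta=\beta d^{-R-1}/2$. Let $S$ be the set of vertices within distance
$R$ of $A$. Then $|S|\leq d^{R+1}|A|\leq\beta n$, so $S$ spans at most
$|S|+|A|/4$ edges.

Join each vertex of $S\setminus A$ to one neighbor that is closer to $A$.
This gives a forest on $S$ with $|S|-|A|$ edges. It has one tree rooted
at each point of $A$, and the depth of a vertex is its distance from $A$.
Call the remaining edges spanned by $S$ \emph{extra}. There are at most
$\frac54|A|$ extra edges, and they have at most $\frac52|A|$ endpoints,
counted with multiplicity. So at most $\frac56|A|$ of the trees contain
three or more of these endpoints.

Consider any other tree, with root $x$. Each of the $d\geq3$ edges at $x$
is either extra or leads to a child of $x$. As the tree contains at most
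two endpoints of extra edges, $x$ has a child $y$ such that no extra edge
touches $y$ or a descendant of $y$. If one of these vertices has depth
less than $R$, then all of its $d$ edges lie in $S$ and hence in the
forest, so it has $d-1$ children. Therefore $x$, $y$ and the descendants
of $y$ form a copy of $\BB_R$ rooted at $x$. Copies taken from different
trees are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grow}]
Fix $a$ with $c/(1+\varepsilon)<a<c$. Take $T$ and $R$ from
Proposition~\ref{prop:severed}, and then $\delta$ from
Lemma~\ref{lem:branches}. Call $G$ \emph{good} if it satisfies the
conclusion of that lemma. We claim that there is a constant $K$ such that
for good $G$,
\begin{equation}\label{eq:step}
\PP_G\{|\xi^A_T|<e^{aT}b\}\leq K/b
\qquad\text{whenever $1\leq b\leq\delta n$ and $|A|\geq b$.}
\end{equation}
By monotonicity we may assume that $|A|=\lceil b\rceil\leq2\delta n$.
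Then $A$ contains the roots of $k\geq b/6$ disjoint copies of $\BB_R$.
Keeping only the infection paths inside these copies, we see that
$|\xi^A_T|$ is at least a sum of $k$ independent copies of $|\eta^R_T|$.
Let $\mu\geq12e^{aT}$ and $\sigma^2$ be the mean and variance of this
bounded variable. Since $e^{aT}b\leq k\mu/2$, Chebyshev's inequality
gives \eqref{eq:step} with $K=24\sigma^2/\mu^2$.

Now fix $M\geq1$. By Proposition~\ref{prop:tree}(b) there is $\tau$ such
that $\PP\{|\zeta_t|\geq M\}\geq p-1/M$ for all $t\geq\tau$. For large
$n$ write $t_+-s=\tau_n+NT$, where $\tau\leq\tau_n<\tau+T$ and
$N=O(\log n)$ is an integer. In the construction of
Proposition~\ref{prop:cover} we have $|\xi^u_{\tau_n}|=|\zeta_{\tau_n}|$
on $J_{\tau+T}$. Hence
\[
\PP\{G\text{ is good and }|\xi^u_{\tau_n}|\geq M\}\geq p-1/M-o(1).
\]
Put $b_j=\min(Me^{ajT},\delta n)$, so that $b_0\leq M$ and
$b_{j+1}\leq e^{aT}b_j$. Since $a(1+\varepsilon)>c$, we have
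$b_N=\delta n$ for large $n$. By \eqref{eq:step} and the Markov property,
if $G$ is good and $|\xi^u_{\tau_n+jT}|\geq b_j$, then
$|\xi^u_{\tau_n+(j+1)T}|\geq b_{j+1}$ except with conditional probability
at most $K/b_j$. Consequently
\[
\PP\{|\xi^u_{t_+-s}|\geq\delta n\}
\geq p-\frac1M-o(1)-\sum_{j<N}\frac K{b_j}
\geq p-\frac1M-o(1)-\frac K{M(1-e^{-aT})}-\frac{KN}{\delta n}.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Second Stage: From Positive Density to Density $p$}

Nearly all vertices lie within bounded distance of $A$. We shall see that
a surviving dual process from a random vertex contains many such
vertices, and so has many independent chances to be reached from $A$.

\begin{proof}[Proof of Proposition \ref{prop:fill}]
It suffices to prove the bound $(p-5\theta)n$ for
$0<\theta<\min(\delta,p/5)$. Take $L$ from
Proposition~\ref{prop:graph}(b), and put
$\rho=e^{-(L+1)}(1-e^{-\lambda/L})^L$. A given path of length at most $L$
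carries the infection from its first vertex at time $0$ to its last
vertex at time $1$ with probability at least $\rho$. Indeed, it does so
if its vertices have no recovery marks in $[0,1]$ and, for each $i$, its
$i$th edge has a forward arrow in $((i-1)/L,i/L)$. Choose an integer $k$
with $(1-\rho)^k\leq\theta$ and put $M=kd^{2L+1}$. By
Proposition~\ref{prop:tree}(b) we may choose $t$ with
\[
\PP\{|\zeta_t|\geq2M\}\geq p-\theta .
\]
We show that $s=t+1$ works.

Let $U$ be a uniformly random vertex, independent of $G$. Carry out the
construction of section~\ref{ssec:cover} with $\phi(O)=U$, and call the
resulting contact process $\hat\xi^U$. By Proposition~\ref{prop:cover}
and \eqref{eq:markov}, a.a.e.\ $G$ satisfies $\PP_G(J_t)\geq1-\theta$ as
well as the conclusion of Proposition~\ref{prop:graph}(b). Fix such a $G$
and a set $A$ with $|A|\geq\delta n$. The set $D$ of vertices at distance
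more than $L$ from $A$ then has $|D|<\theta n$.

\emph{For each fixed $x\in\TT$, the vertex $\phi(x)$ is uniform on $V$.}
To see this, note that the image of the path from $O$ to $x$ is uniform
among all non-backtracking walks of that length in $G$. This law is
invariant under reversal, so the last vertex of the walk is distributed
like the first.

Since $\phi$ is independent of $\zeta$, the conditional expectation given
$\zeta_t$ of the number of its points mapped into $D$ is at most
$\theta|\zeta_t|$. By Markov's inequality, the probability that more than
half of $\zeta_t$ is mapped into $D$ is at most $2\theta$. On $J_t$ the
map $\phi$ is a bijection from $\zeta_t$ to $\hat\xi^U_t$. Therefore
\[
\PP_G\{|\hat\xi^U_t\setminus D|\geq M\}\geq p-4\theta .
\]

Let $B$ be any set with $|B\setminus D|\geq M$. We can greedily pick $k$
vertices of $B\setminus D$ at mutual distances greater than $2L$. Each is
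the end of a path of length at most $L$ from $A$. These paths are
vertex-disjoint, so they carry the infection independently, and
$\PP_G\{\xi^A_1\cap B=\emptyset\}\leq(1-\rho)^k\leq\theta$. Now take
$\xi^A$ independent of $\hat\xi^U$ and condition on $B=\hat\xi^U_t$. By
\eqref{eq:dual},
\[
\frac1n\EE_G|\xi^A_{t+1}|
=\PP_G\{\xi^A_1\cap\hat\xi^U_t\neq\emptyset\}\geq p-5\theta .\qedhere
\]
\end{proof}

\section{The Limiting Infection Density}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{THM2}]
Using one graphical representation on $G$, define
\[
Y=|\xi^V_{t_+}|/n,\qquad X=|\xi^u_{t_+}|/n,\qquad I=\mathbf 1_{\{X>0\}}.
\]
Proposition~\ref{prop:grow} with $s=0$ and \eqref{eq:survival} give
$\EE I\to p$. By duality and symmetry, $\EE Y=\EE I$.

To bound $\EE Y^2$, fix $t$ and an integer $r\geq1$, and let $n$ be so
large that $t_+\geq t$. Let $H_v$ be the event that some infection path
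on $[0,t]$ starts at $v$ and stays within distance $r$ of $v$. By
\eqref{eq:survival}, $\PP_G(H_v)\leq q(t)$. If $v$ and $w$ are at
distance greater than $2r$, then $H_v$ and $H_w$ are independent under
$\PP_G$. If $\xi^v_{t_+}\neq\emptyset$ but $H_v$ fails, then $\xi^v$
infects more than $r$ vertices by time $t$. By
Proposition~\ref{prop:cover} this has probability at most
$\EE|\RR_t|/r$. Hence, by duality,
\[
\EE_GY^2=\frac1{n^2}\sum_{v,w\in V}
\PP_G\{\xi^v_{t_+}\neq\emptyset,\ \xi^w_{t_+}\neq\emptyset\}
\leq q(t)^2+\frac{2\,\EE|\RR_t|}r+\frac{d^{2r+1}}n .
\]
Letting $n$, then $r$, then $t$ tend to infinity, we obtain
$\limsup\EE Y^2\leq p^2$. Since $\EE Y\to p$, it follows that
$\EE(Y-p)^2\to0$. Chebyshev's inequality and \eqref{eq:markov} now give
\eqref{eq:full}.

The second inequality in \eqref{eq:single} is immediate from
\eqref{eq:survival}. For the first, note that $X\leq YI$, so
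\[
|X-pI|\leq(YI-X)+|Y-p|\leq(pI-X)+2|Y-p| .
\]
Taking expectations and using \eqref{eq:mean}, we get $\EE|X-pI|\to0$.
Moreover, $q(t_+)-\EE_GI$ is nonnegative and its mean tends to $0$. By
\eqref{eq:markov}, for a.a.e.\ $G$,
\[
\PP_G\{|X-p|\leq\gamma p\}
\geq\EE_GI-\frac{\EE_G|X-pI|}{\gamma p}\geq p-o(1),
\]
where the $o(1)$ term does not depend on $G$.
\end{proof}

\end{document}
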